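\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\dl}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak approximation via independent increments]
{Weak approximation of linear SPDE with\\
$\alpha$-stable noise via independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
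We give a short proof of a theorem of Andersson and Lindner on space-time
discretizations of linear parabolic equations with noise of $\alpha$-stable
type, $\alpha\in(1,2)$: for a class of path-dependent test functions, the weak
order of convergence is $\alpha$ times the strong order. The original proof
rests on a Hilbert space-valued Poisson Malliavin calculus. Ours deletes the
noise on one dyadic time interval at a time, applies H\"older's inequality, and
sums a geometric series. The theorem is obtained under its original hypotheses
and with its original rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expectations of functionals of stochastic partial differential equations (SPDE)
can often be approximated at a higher rate than the solutions themselves. In
this paper we consider this effect for the equation
\begin{equation}\label{eq:spde}
\dl X(t)+AX(t)\,\dl t=\dl L(t),\quad t\in[0,T];\qquad X(0)=X_0,
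\end{equation}
driven by a L\'evy process of $\alpha$-stable type, $\alpha\in(1,2)$. Let
$\tilde X_{h,k}$ be the finite element and implicit Euler approximation with mesh
size $h$ and time step $k$. Its strong error is of order
$h^{\beta_-}+k^{\beta_-/2}$ for every $\beta_-$ below a regularity parameter
$\beta$. Andersson and Lindner \cite[Theorem~5.16]{AL17} proved that
\begin{equation}\label{eq:main}
\big|\E f(\tilde X_{h,k})-\E f(X)\big|
\le C\big(h^{\alpha\beta_-}+k^{\alpha\beta_-/2}\big)
\end{equation}
for a class of path-dependent functionals $f$. Our purpose is to derive
\eqref{eq:main} by elementary means.

Weak error estimates for L\'evy-driven SPDE have mainly been obtained in two
ways. One goes through the backward Kolmogorov equation, see \cite{LS13,KLS15}.
The other linearizes the test function and then uses Malliavin duality, see
\cite{Kruse14,AKrL16,AKoL16} for Gaussian noise and \cite{BS18,AL17,AL19} for
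jump noise. The recent article \cite{CHLW26} combines both to treat
multiplicative noise. Among these works only \cite{AL17} covers noise of infinite
variance, and we know of no other proof of \eqref{eq:main}. The proof in
\cite{AL17} uses Mecke's formula, the difference operator, the Kabanov--Skorohod
integral, a commutation relation and a local duality formula, followed by
Malliavin regularity estimates carried out separately for small and large jumps.

From the second approach we keep the linearization. It reduces the problem to
estimating $\E\langle F,\tilde X_{h,k}(t)-X(t)\rangle$, where $F$ is a
$(p-1)$-H\"older function of a stochastic integral and $p<\alpha$ is close to
$\alpha$. We split the error according to the time at which the noise enters.
Let $I$ be an interval of length $\ell$ at distance $\ell$ from $t$, and let
$\eps=h^\sigma+k^{\sigma/2}$. Up to an arbitrarily small loss in the exponents,
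the part of the error produced during $I$ has $L^p$-norm at most
$C\eps\,\ell^{(\beta-\sigma)/2}$. Summing over dyadic $\ell$ requires
$\sigma<\beta$, which is the strong order. However, this part is centered and
independent of the noise outside $I$. It therefore only sees the change in $F$
caused by deleting the noise on $I$, and this change is of size
$\ell^{(p-1)\beta/2}$. The product of the two bounds is summable for
$\sigma<p\beta$, which is the weak order. No stochastic derivative, It\^o formula
or Kolmogorov equation is involved, and the sizes of the jumps matter only in the
definition of the stochastic integral.

The individual ingredients are not new. Removing one independent summand so
that a first order term vanishes is the basic step in the methods of Lindeberg
\cite{Lin22} and Stein \cite{Ste72}; see \cite{CX19} for stable laws. Dyadic
decomposition near a singularity is a standard device. The deterministic
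estimates of Lemma~\ref{lem:kernels} are of the same kind as those in
\cite[Section~5]{AL17}. The closest use of independence in the SPDE literature
that we know is due to Br\'ehier, Hairer and Stuart \cite{BHS18}. For spectral
Galerkin approximations with a Wiener covariance commuting with $A$, they cancel
the first order term by the independence of low and high modes, and they note
that this does not apply directly to finite elements or time stepping. Our
contribution is the observation that independence in time, used scale by scale,
handles both. The argument relies on the linear, additive structure of
\eqref{eq:spde}, and it is not a substitute for the calculus of \cite{AL17} in its
other applications.

\subsection*{Overview of the article}
Section~\ref{sec:prelim} introduces the noise and contains the deletion estimate,
Lemma~\ref{lem:deletion}. In Section~\ref{sec:weak} we describe the equation and
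the scheme, record the deterministic error bounds, and prove \eqref{eq:main} as
Theorem~\ref{thm:weak}. The appendix proves the standard moment inequality on
which the definition of the solution rests. No lemma of \cite{AL17} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Throughout, $H$ and $U$ are separable real Hilbert spaces and $T\in(0,\infty)$.
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
norm of $H$, $\|\cdot\|_p$ for the norm of $L^p(\Omega;H)$, and $B_U$ for the
closed unit ball of $U$. For $\delta\in[0,1]$, the class $\cC^{1,\delta}(H,\R)$
consists of the Fr\'echet differentiable functions $\varphi$ with
$\|\varphi'(x)-\varphi'(y)\|\le C\|x-y\|^\delta$ for all $x\ne y$. The length of
an interval $I$ is $|I|$. Constants $C$ may depend on the data and on the fixed
exponents, but never on $h$, $k$, time variables or intervals.

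\subsection{The noise and its stochastic integral}

\begin{setting}\label{setting}
Let $\alpha\in(1,2)$, and let $(L(t))_{t\in[0,T]}$ be an integrable, centered
L\'evy process in $U$ without Gaussian part. Its L\'evy measure $\nu$ satisfies
\begin{equation}\label{eq:nu}
\int_{B_U}\|x\|_U^q\,\nu(\dl x)+\int_{B_U^c}\|x\|_U^p\,\nu(\dl x)<\infty
\quad\text{whenever }1\le p<\alpha<q\le2.
\end{equation}
\end{setting}

The jumps of $L$ form a Poisson random measure $N$ on $[0,T]\times U$ with
intensity $\mu=\dl s\otimes\nu$. Put $\tilde N=N-\mu$. For a deterministic,
Hilbert space-valued simple function $g=\sum_ig_i\one_{B_i}$ with
$\mu(B_i)<\infty$, set $\int g\,\dl\tilde N=\sum_ig_i\tilde N(B_i)$. The moment
inequality
\begin{equation}\label{eq:moment}
\Big\|\int g\,\dl\tilde N\Big\|_r
\le4\Big(\int\|g\|^r\,\dl\mu\Big)^{1/r},\qquad r\in[1,2],
\end{equation}
proved in the appendix, extends the integral to $L^r(\mu)$, consistently in $r$.
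The L\'evy--It\^o decomposition states that
$L(t)=\int_0^t\int_{B_U}x\,\dl\tilde N+\int_0^t\int_{B_U^c}x\,\dl\tilde N$; see
\cite[Chapters~4 and~6]{PZ07} for these facts on $L$ and $N$.

Given exponents $1<p<\alpha<q\le2$, we take integrands from the Bochner space
$\cK:=L^q([0,T];\cL(U,H))$. For $\Phi\in\cK$ the integral with respect to $L$ is
\[
J(\Phi):=\int_0^T\!\!\int_{B_U}\Phi(s)x\,\tilde N(\dl s,\dl x)
+\int_0^T\!\!\int_{B_U^c}\Phi(s)x\,\tilde N(\dl s,\dl x).
\]
In particular, $J(\one_{[a,b)}V)=V(L(b)-L(a))$ for $V\in\cL(U,H)$. The next
lemma contains everything else we need to know about the noise.

\begin{lemma}[Stochastic integral]\label{lem:J}
The map $J\colon\cK\to L^p(\Omega;H)$ is linear and bounded, and $\E J(\Phi)=0$.
For every interval $I\subset[0,T]$ and all $\Phi,\Psi\in\cK$, the random
variables $J(\one_I\Phi)$ and $J(\one_{I^c}\Psi)$ are independent.
\end{lemma}

\begin{proof}
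Apply \eqref{eq:moment} with $r=q$ to the first integral and with $r=p$ to the
second. Boundedness then follows from \eqref{eq:nu} and $p<q$. Integrals of simple
functions are centered, and this passes to $L^1$-limits. Finally,
$J(\one_I\Phi)$ and $J(\one_{I^c}\Psi)$ are functions of the restrictions of $N$
to the disjoint sets $I\times U$ and $I^c\times U$, which are independent.
\end{proof}

\begin{lemma}[Deletion estimate]\label{lem:deletion}
Let $\varphi\in\cC^{1,p-1}(H,\R)$. There is a constant $C$ such that, for all
$y\in H$, all $G,R\in\cK$ and all intervals $I\subset[0,T]$,
\[
\big|\E\big\langle\varphi'(y+J(G)),\,J(\one_IR)\big\rangle\big|
\le C\,\|\one_IG\|_\cK^{p-1}\,\|\one_IR\|_\cK.
\]
\end{lemma}

\begin{proof}
Set $F=\varphi'(y+J(G))$ and $F_I=\varphi'(y+J(\one_{I^c}G))$. Both belong to
$L^{p/(p-1)}(\Omega;H)$, because $\|\varphi'(x)\|\le C(1+\|x\|^{p-1})$. As $F_I$ is
independent of the centered variable $J(\one_IR)$, we have
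$\E\langle F_I,J(\one_IR)\rangle=0$. Moreover,
$\|F-F_I\|\le C\|J(\one_IG)\|^{p-1}$. By H\"older's inequality,
\[
\big|\E\langle F,J(\one_IR)\rangle\big|
=\big|\E\langle F-F_I,J(\one_IR)\rangle\big|
\le C\,\|J(\one_IG)\|_p^{p-1}\,\|J(\one_IR)\|_p,
\]
and the claim follows from the boundedness of $J$.
\end{proof}

\section{Weak approximation of the linear equation}\label{sec:weak}

The assumptions in this section are those of \cite[Section~5]{AL17}, except that
we omit some conditions which the proof does not need.

\subsection{Setting and mild solution}

\begin{assumption}[Operator and regularity of the noise]\label{ass:A}
Let $A$ be a self-adjoint, positive definite operator in $H$ with compact
inverse, and let $S(t)=e^{-tA}$. For $\eta\in\R$, let $\dot H^\eta$ be the
completion of $\bigcap_nD(A^n)$ in the norm $\|A^{\eta/2}\cdot\|$.
Setting~\ref{setting} holds with
\[
U=\dot H^{-\rho},\qquad \rho:=\tfrac2\alpha-\beta,\qquad
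\beta\in\big(\tfrac2\alpha-1,\tfrac2\alpha\big].
\]
\end{assumption}

Thus $\rho\in[0,1)$ and $\|V\|_{\cL(U,H)}=\|VA^{\rho/2}\|_{\cL(H)}$. The spectral
theorem gives
\begin{equation}\label{eq:S}
\|A^aS(r)\|_{\cL(H)}\le r^{-a},\qquad
\|A^{-a}(\id-S(r))\|_{\cL(H)}\le r^a,\qquad a\in[0,1],\ r>0.
\end{equation}
For deterministic $X_0\in H$, the mild solution of \eqref{eq:spde} is
\[
X(t)=S(t)X_0+J(K_t),\qquad K_t(s):=\one_{\{s<t\}}\,S(t-s).
\]
Indeed, $r\mapsto S(r)\in\cL(U,H)$ is continuous for $r>0$, with norm at most
$r^{-\rho/2}$, and $\rho q<2$. Hence $K_t\in\cK$. Since translations are
continuous in $L^q$, the map $t\mapsto K_t\in\cK$ is continuous. So $X$ is
continuous in $L^p(\Omega;H)$, and we fix a jointly measurable modification.

\subsection{Discretization scheme and strong convergence}

\begin{assumption}[Discretization]\label{ass:disc}
For $h,k\in(0,1)$, let $P_h$ be the orthogonal projection onto a finite
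dimensional subspace $V_h\subset H$, and let $A_h$ be a linear operator on $V_h$.
Put $S_{h,k}=(\id+kA_h)^{-1}P_h$, $t_m=mk$ and $E^m_{h,k}=S_{h,k}^m-S(t_m)$.
Uniformly in $h$, $k$ and $0<t_m\le T$,
\begin{align}
\|S_{h,k}^mA^{\eta/2}\|_{\cL(H)}&\le C_\eta\,t_m^{-\eta/2},
\qquad\eta\in[0,1],\label{eq:stab}\\
\|E_{h,k}^mA^{\eta/2}\|_{\cL(H)}&\le
C_{\eta,\sigma}\,t_m^{-(\eta+\sigma)/2}\big(h^\sigma+k^{\sigma/2}\big),
\label{eq:err}
\end{align}
the latter for $\sigma\in[0,2]$ and $\eta\in[-\sigma,\min(1,2-\sigma)]$.
\end{assumption}

Piecewise linear finite elements are the standard example, cf.\
\cite[Section~5]{AKrL16}. For $t\in[0,T]$ and $m=\lfloor t/k\rfloor$, the
piecewise constant approximation is
\[
\tilde X_{h,k}(t):=S_{h,k}^mX_0
+\sum_{j=0}^{m-1}S_{h,k}^{m-j}\big(L(t_{j+1})-L(t_j)\big)
=S_{h,k}^mX_0+J(\tilde K_t),
\]
where $\tilde K_t:=\sum_{j=0}^{m-1}\one_{[t_j,t_{j+1})}S_{h,k}^{m-j}$. Here
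$S^0_{h,k}$ may be read as either $\id$ or $P_h$. Note that
$t\mapsto\tilde K_t\in\cK$ is a step function, and that $K_t(s)=\tilde K_t(s)=0$
for $s\ge t$.

\begin{lemma}[Deterministic estimates]\label{lem:kernels}
Let $\sigma\in[0,2-\rho]$ and $\eps=h^\sigma+k^{\sigma/2}$. For all $t\in[0,T]$,
$s\in[0,t)$ and $x\in\dot H^\sigma$,
\begin{align}
\|K_t(s)\|_{\cL(U,H)}+\|\tilde K_t(s)\|_{\cL(U,H)}
&\le C\,(t-s)^{-\rho/2},\label{eq:K1}\\
\|\tilde K_t(s)-K_t(s)\|_{\cL(U,H)}
&\le C\eps\,(t-s)^{-(\rho+\sigma)/2},\label{eq:K2}\\
\|S_{h,k}^{\lfloor t/k\rfloor}x-S(t)x\|
&\le C\eps\,\|x\|_{\dot H^\sigma}.\label{eq:K3}
\end{align}
\end{lemma}

\begin{proof}
Let $r=t-s$, $m=\lfloor t/k\rfloor$ and $n=m-\lfloor s/k\rfloor$, so that
$|t_n-r|<k$. If $n=0$, then $\tilde K_t(s)=0$. Otherwise
$\tilde K_t(s)=S_{h,k}^n$ and $r<t_n+k\le2t_n$. Thus \eqref{eq:K1} follows from
\eqref{eq:S} and \eqref{eq:stab}.

For $r\le2k$, \eqref{eq:K2} is a consequence of \eqref{eq:K1}, since
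$1\le(2k/r)^{\sigma/2}$. For $r>2k$ we have $t_n>r/2$ and
$\tilde K_t(s)-K_t(s)=E^n_{h,k}+(S(t_n)-S(r))$. The first term is bounded by
\eqref{eq:err} with $\eta=\rho$. By \eqref{eq:S}, the second has norm at most
\[
\big\|A^{(\rho+\sigma)/2}S(\min(t_n,r))\big\|_{\cL(H)}
\big\|A^{-\sigma/2}(\id-S(|t_n-r|))\big\|_{\cL(H)}
\le(r/2)^{-(\rho+\sigma)/2}k^{\sigma/2}.
\]

For \eqref{eq:K3}, note that
$\|S(t_m)x-S(t)x\|\le k^{\sigma/2}\|x\|_{\dot H^\sigma}$ by \eqref{eq:S}, while
$\|E^m_{h,k}x\|\le C\eps\|x\|_{\dot H^\sigma}$ for $m\ge1$ by \eqref{eq:err} with
$\eta=-\sigma$. If $m=0$ and $S^0_{h,k}=P_h$, it remains to bound $\|x-P_hx\|$.
For $k\le T$ this is at most
$\|x-S_{h,k}x\|\le\|x-S(k)x\|+\|E^1_{h,k}x\|\le C\eps\|x\|_{\dot H^\sigma}$. For
$k>T$ it is at most $\|x\|\le T^{-\sigma/2}\eps\|x\|$.
\end{proof}

\begin{remark}[Strong order]
Let $X_0\in\dot H^\beta$ and $\sigma\in[0,\beta)$. If $q$ is close enough to
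$\alpha$, then $(\rho+\sigma)q<2$, and \eqref{eq:K2} gives
$\|\tilde K_t-K_t\|_\cK\le C\eps$. Together with \eqref{eq:K3} and
Lemma~\ref{lem:J} this recovers the strong estimate
$\sup_t\|\tilde X_{h,k}(t)-X(t)\|_p\le C\eps$ of \cite{AL17}. It is not needed
below.
\end{remark}

\subsection{Weak order of convergence}
Fix a finite Borel measure $\zeta$ on $[0,T]$. To a function
$\varphi\colon H\to\R$ we associate the test functional
\[
f(x):=\varphi\Big(\int_{[0,T]}x(t)\,\zeta(\dl t)\Big),
\qquad x\in L^1([0,T],\zeta;H).
\]
The following is \cite[Theorem~5.16]{AL17}.

\begin{theorem}[Weak order]\label{thm:weak}
Let Assumptions~\ref{ass:A} and~\ref{ass:disc} hold, let
$X_0\in\dot H^{\alpha\beta}$, and let
$\varphi\in\cC^{1,\alpha_--1}(H,\R)\cap\cC^{1,\alpha_+-1}(H,\R)$ for some
$1\le\alpha_-<\alpha<\alpha_+\le2$. Then for every $\beta_-\in[0,\beta)$ there is
a constant $C$ such that
\[
\big|\E f(\tilde X_{h,k})-\E f(X)\big|
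\le C\big(h^{\alpha\beta_-}+k^{\alpha\beta_-/2}\big),\qquad h,k\in(0,1).
\]
\end{theorem}

We deduce it from a slightly more general statement with a single H\"older
exponent.

\begin{prop}[One H\"older exponent]\label{prop:weak}
Let Assumptions~\ref{ass:A} and~\ref{ass:disc} hold. Let $p\in(1,\alpha)$,
$\varphi\in\cC^{1,p-1}(H,\R)$, $\sigma\in[0,p\beta)$ and $X_0\in\dot H^\sigma$.
Then $f(X)$ and $f(\tilde X_{h,k})$ are integrable, and
\[
\big|\E f(\tilde X_{h,k})-\E f(X)\big|\le C\big(h^\sigma+k^{\sigma/2}\big),
\qquad h,k\in(0,1).
\]
\end{prop}

\begin{proof}
Write $\tilde X=\tilde X_{h,k}$ and $\eps=h^\sigma+k^{\sigma/2}$.
Lemma~\ref{lem:kernels} applies, because
$\sigma<\alpha\beta=2-\alpha\rho\le2-\rho$. Since $2/q-\rho\to\beta$ as
$q\downarrow\alpha$, we can fix $q\in(\alpha,2]$ such that
\[
\gamma:=\tfrac2q-\rho\quad\text{satisfies}\quad p\gamma>\sigma.
\]

\emph{Step 1: Linearization.} For $\theta\in[0,1]$ put
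\[
Y_\theta:=\int_{[0,T]}\big((1-\theta)X(t)+\theta\tilde X(t)\big)\,\zeta(\dl t),
\qquad
G_\theta:=\int_{[0,T]}\big((1-\theta)K_t+\theta\tilde K_t\big)\,\zeta(\dl t),
\]
the second being a Bochner integral in $\cK$. By Fubini's theorem, the pathwise
integral $Y_\theta$ agrees with the Bochner integral in $L^p(\Omega;H)$. The
bounded operator $J$ commutes with Bochner integrals, so
\[
Y_\theta=y_\theta+J(G_\theta)
\]
with deterministic $y_\theta\in H$, and $\|y_\theta\|\le C$ by \eqref{eq:K3}. For
every interval $I\subset[0,T]$ and every $t$, \eqref{eq:K1} bounds
$\|\one_IK_t\|_\cK$ and $\|\one_I\tilde K_t\|_\cK$ by
$C(\int_0^{|I|}r^{-\rho q/2}\,\dl r)^{1/q}$. Hence
\begin{equation}\label{eq:G}
\|\one_IG_\theta\|_\cK\le C\,|I|^{\gamma/2},
\end{equation}
uniformly in $\theta$. Taking $I=[0,T]$, we see that $\|Y_\theta\|_p\le C$.
Consequently $\varphi(Y_\theta)$ is integrable, and
$F_\theta:=\varphi'(Y_\theta)$ satisfies $\|F_\theta\|_{p/(p-1)}\le C$. As $X(t)$
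and $\tilde X(t)$ are also bounded in $L^p(\Omega;H)$, Fubini's theorem yields
\begin{equation}\label{eq:lin}
\E f(\tilde X)-\E f(X)=\E\big[\varphi(Y_1)-\varphi(Y_0)\big]
=\int_0^1\!\!\int_{[0,T]}\E\big\langle F_\theta,\tilde X(t)-X(t)\big\rangle
\,\zeta(\dl t)\,\dl\theta.
\end{equation}

\emph{Step 2: Dyadic deletion.} Fix $\theta$ and $t$, and put
$R=\tilde K_t-K_t\in\cK$. By \eqref{eq:K3}, $\tilde X(t)-X(t)$ differs from $J(R)$
by a deterministic vector of norm at most $C\eps$. In view of \eqref{eq:lin}, it
suffices to show that $|\E\langle F_\theta,J(R)\rangle|\le C\eps$. For $t=0$ we
have $R=0$. For $t>0$, partition $[0,t)$ into the intervals
\[
I_j:=[t-2\ell_j,\,t-\ell_j),\qquad\ell_j:=2^{-j}t,\quad j\ge1.
\]
Since $|I_j|=\ell_j$ and $t-s>\ell_j$ on $I_j$, \eqref{eq:K2} gives
\begin{equation}\label{eq:R}
\|\one_{I_j}R\|_\cK\le C\eps\,\ell_j^{1/q-(\rho+\sigma)/2}
=C\eps\,\ell_j^{(\gamma-\sigma)/2}.
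\end{equation}
By dominated convergence, $R=\sum_j\one_{I_j}R$ in $\cK$, and therefore
$J(R)=\sum_jJ(\one_{I_j}R)$ in $L^p(\Omega;H)$. Apply Lemma~\ref{lem:deletion} to
each term and insert \eqref{eq:G} and \eqref{eq:R}:
\[
\big|\E\langle F_\theta,J(R)\rangle\big|
\le C\eps\sum_{j\ge1}\ell_j^{(p-1)\gamma/2}\,\ell_j^{(\gamma-\sigma)/2}
\le C\eps\sum_{j\ge1}(2^{-j}T)^{(p\gamma-\sigma)/2}.
\]
The geometric series converges because $p\gamma>\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $\sigma=\alpha\beta_-$ and choose $p\in(\alpha_-,\alpha)$ with
$p\beta>\sigma$. We have $\min(r^{\alpha_--1},r^{\alpha_+-1})\le r^{p-1}$ for all
$r>0$, so $\varphi\in\cC^{1,p-1}(H,\R)$. Also
$X_0\in\dot H^{\alpha\beta}\subset\dot H^\sigma$. The assertion is now
Proposition~\ref{prop:weak}.
\end{proof}

\appendix
\section{The moment inequality}

Inequality \eqref{eq:moment} is well known, see \cite[Section~8.7]{PZ07} for
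real-valued integrands. We include a direct argument for completeness.

\begin{proof}[Proof of \eqref{eq:moment}]
Let $g=\sum_ig_i\one_{B_i}$ with disjoint sets $B_i$, normalized so that
$\int\|g\|^r\,\dl\mu=1$. The set $B=\{\|g\|>1\}$ has $\mu(B)\le1$. Write
\[
\int g\,\dl\tilde N
=\int_{B^c}g\,\dl\tilde N-\int_Bg\,\dl\mu+\int_Bg\,\dl N.
\]
The variables $\tilde N(B_i)$ are independent and centered with variance
$\mu(B_i)$, so the first term has second moment
$\int_{B^c}\|g\|^2\,\dl\mu\le1$. The second term has norm at most
$\int_B\|g\|^r\,\dl\mu\le1$. For the third, H\"older's inequality gives
\[
\Big\|\int_Bg\,\dl N\Big\|^r
\le N(B)^{r-1}\int_B\|g\|^r\,\dl N
\le N(B)\sum_{i:\,\|g_i\|>1}\|g_i\|^rN(B_i).
\]
Since $\E[N(B)N(B_i)]=(1+\mu(B))\mu(B_i)$ for $B_i\subset B$, the right hand side
has expectation at most $2$. The three $L^r$-norms thus add up to at most $4$.
\end{proof}

\end{document}
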